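# The exact order of uniform approximation by quasi-projection operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolomoitsev and Skopina bounded the uniform error of a quasi-projection operator by a modulus of smoothness, under sufficient conditions of Wiener algebra type. They gave matching lower bounds when the generator has spectrum in the unit cube. We find necessary and sufficient conditions for both the upper and the two-sided estimate, in every dimension, without assuming that the generator is band-limited, differentiable or stable. For $d\ge2$ the error is never equivalent to a classical modulus. We then show that adding the error on one shifted grid gives an exact estimate in great generality, even for interpolation and wavelet projections.

## 1. Setting and known results

Let $C$ be the space of bounded uniformly continuous functions on $\mathbb R^d$, with supremum norm $\|\cdot\|$. Put $e_\xi(x)=e^{2\pi i\xi\cdot x}$ and $\hat f(\xi)=\int fe_{-\xi}$. Constants in $\lesssim$ and $\asymp$ do not depend on the function being approximated.

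Let $W$ be the algebra of Fourier transforms $h=\hat\nu$ of finite complex measures, with $\|h\|_W=\|\nu\|$, and write $h(D)f=f*\nu$. We write $h\in W_{\rm loc}$ if $\chi h\in W$ for all $\chi\in C_c^\infty$. *Band-limited* means bounded with compact spectrum. For band-limited $T$ and $h\in W_{\rm loc}$, put $h(D)T=(\chi h)(D)T$, where $\chi=1$ near the spectrum of $T$.

Throughout, $\varphi$ is continuous and $\sum_{k\in\mathbb Z^d}|\varphi(\cdot-k)|$ converges locally uniformly. For $l\in\mathbb Z^d$ put $\varphi_l=e_{-l}\varphi$, so that $\hat\varphi_l=\hat\varphi(\cdot+l)$. The map $Sc=\sum_k c_k\varphi(\cdot-k)$ is bounded from $\ell_\infty$ to $C$. We study $Q=SA$ in two settings.

* **General case.** Here $\lambda\in W_{\rm loc}$, and $X$ is a subspace of $C$ containing all band-limited functions. The linear map $A:X\to\ell_\infty$ satisfies $AT=(\lambda(D)T)|_{\mathbb Z^d}$ for band-limited $T$.
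* **Measure case.** Here $\lambda=\hat\mu\in W$, $X=C$ and $Af=(f*\mu)|_{\mathbb Z^d}$. This includes sampling, Kantorovich and Durrmeyer operators.

The general case contains the operators of [KS], where $(Af)_k=\langle f,\tilde\varphi(\cdot-k)\rangle$ with $\tilde\varphi\in\mathcal S'_{\alpha;M}$. There $\lambda=\overline{\hat{\tilde\varphi}}$ and $X$ is the Besov space $\mathbb B_M^{\alpha(\cdot)}$. For constant $\alpha$, weak-* compactness puts us in the measure case.

We work at unit scale. For an invertible matrix $M$, the dilated operator is $f\mapsto (Q(f\circ M^{-1}))\circ M$. Hence **every estimate below transfers to all matrix dilations with the same constants**. For example, $\omega_s(f):=\sup_{|h|\le1}\|\Delta_h^sf\|$ becomes the anisotropic modulus $\Omega_s(f,M^{-1})$.

The main theorem of Kolomoitsev and Skopina [KS, Theorem 11] assumes the following for some $s\in\mathbb N$.

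* **(H1)** The functions $1-\lambda\hat\varphi$ and $\hat\varphi_l$ ($l\ne0$) are $C^s$ near $0$, and their derivatives of order $<s$ vanish at $0$.
* **(H2)** On a fixed neighbourhood of $0$, their derivatives of order $s$ agree with elements of $W$ whose norms are summable over $l$.

Its conclusion is
$$\|f-Qf\|\lesssim\omega_s(f)+\sum_{\nu\ge0}\alpha(M^\nu)E_{M^\nu}(f).\tag{1}$$
Here $E_B(f)$ is the distance from $f$ to the functions with spectrum in $B^*[-\frac12,\frac12]^d$. In the measure case the series can be omitted. For direct estimates under decay assumptions see [J]. As an alternative to (H2), we also use the following condition in the measure case.

* **(M$_s$)** $\sum_k(1+|x-k|)^s|\varphi(x-k)|$ converges locally uniformly, and $\int|y|^s\,d|\mu|<\infty$.

The best lower bounds known to me are these.

* In [KS, Theorems 13 and 14] the error is shown to be equivalent to a realization of a $K$-functional, under sufficient conditions that include $\operatorname{supp}\hat\varphi\subset[-\frac12,\frac12]^d$. Special cases in $L_p$ appear in [KS2].
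* For univariate kernels that need not be band-limited, Acar and Draganov [AD1, AD2] and Draganov [Dr] prove *two-term* converse inequalities, which involve the errors at two different scales.
* Kolomoitsev [K1, K2] proves strong converse inequalities in univariate Banach lattices. The general one-term result [K2, Theorem 3.3] assumes the inequality $n^{-s}\|g^{(s)}\|\lesssim\|g-K_ng\|$ on the approximating space. This is checked by sufficient multiplier conditions, for example for Bochner–Riesz kernels.

## 2. New results

Call a finite family $\mathcal P=(\rho_1,\dots,\rho_n)$ in $W_{\rm loc}$ *admissible* if its set of common zeros is $\{0\}$. Put
$$[T]=\sum_i\|\rho_i(D)T\|,\qquad R_{\mathcal P}(f)=\inf\big\{\|f-T\|+[T]:\ \operatorname{supp}\hat T\subset[-\tfrac12,\tfrac12]^d\big\}.$$
For one homogeneous function this is the realization used in [KS]. For the family $\Pi_s$ of all monomials of degree $s$, it is known that $R_{\Pi_s}\asymp\omega_s$, both in $C$ and in $L_p$ ([KT]; see also [KS, Lemmas 9 and 10]).

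For $\mathcal G\subset W_{\rm loc}$, write $g\in(\mathcal G)$ if, near $0$, $g$ is a finite sum $\sum h_jg_j$ with $h_j\in W$ and $g_j\in\mathcal G$.

A family $(g_x)_{x\in\mathbb R^d}$ lies *boundedly* in $(\mathcal P)$ if $g_x=\sum_ih_{x,i}\rho_i$ on a fixed neighbourhood of $0$, with $\sup\|h_{x,i}\|_W<\infty$. It lies *continuously* in $(\mathcal P)$ if the maps $x\mapsto h_{x,i}\in W$ can also be chosen continuous and $\mathbb Z^d$-periodic.

Define
$$Z_x(\xi)=\sum_k\varphi(x-k)e^{-2\pi i(x-k)\cdot\xi},\qquad m_x=1-\lambda Z_x.$$
The condition for the direct estimate is:

* **(D)** The family $(m_x)$ lies boundedly in $(\mathcal P)$.

Fix $\eta\in C_c^\infty$ equal to $1$ near $[-\frac12,\frac12]^d$, and put $\tau(f)=\|A(f-\eta(D)f)\|_{\ell_\infty}$.

**Theorem 1.** *In the general case, let $\mathcal P$ be admissible. The estimate*
$$\|f-Qf\|\lesssim R_{\mathcal P}(f)+\tau(f),\qquad f\in X,\tag{2}$$
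*holds if and only if (D) holds. In the measure case $\tau$ can be omitted.*

*In the setting of [KS], $\tau(f)$ is at most a constant times the series in (1), and (1) holds if and only if (D) holds for $\Pi_s$. This condition is strictly weaker than (H1)–(H2).*

Theorems 2–5 concern the measure case. Put
$$a_k=(\varphi*\mu)(k),\qquad a(\xi)=\sum_ka_ke^{-2\pi ik\cdot\xi}.$$
The sequence $\mathbf a=(a_k)$ is summable. For $t\in\mathbb R^d$ put
$$Q^tf=\sum_k(f*\mu)(k+t)\,\varphi(\cdot-k-t),\qquad \mathcal E_t(f)=\|f-Qf\|+\|f-Q^tf\|.$$
Thus $\mathcal E_0(f)=2\|f-Qf\|$. The lower bound is governed by two conditions.

* **(N$_t$)** The function $1-a$ and the products $\hat\varphi_l\hat\varphi_{l'}$ with $(l-l')\cdot t\notin\mathbb Z$ have no common zero outside $\mathbb Z^d$.
* **(L$_t$)** $\mathcal P\subset\big(\{1-a\}\cup\{\hat\varphi_l:\ l\cdot t\notin\mathbb Z\}\big)$.

**Theorem 2 (main theorem).** *Let $\mathcal P$ be admissible. Conditions (D), (N$_t$) and (L$_t$) imply*
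$$\mathcal E_t(f)\asymp R_{\mathcal P}(f),\qquad f\in C.\tag{3}$$
*Conversely, (3) implies (D) and (N$_t$). It also implies (L$_t$) if $t=0$ or if $(m_x)$ lies continuously in $(\mathcal P)$.*

*In particular, with no further hypothesis,*
$$\|f-Qf\|\asymp R_{\mathcal P}(f)\iff \text{(D) holds},\quad a\ne1\text{ outside }\mathbb Z^d,\quad \mathcal P\subset(1-a).$$

Suppose (3) holds for some $t$. Then any translation-invariant functional $\Psi$ with $\|f-Qf\|\lesssim\Psi(f)$ satisfies $R_{\mathcal P}\lesssim\mathcal E_t\lesssim\Psi$. So $R_{\mathcal P}$ is the best possible translation-invariant error bound.

Call $t$ *generic* if $l\cdot t\notin\mathbb Z$ for all $l\in\mathbb Z^d\setminus\{0\}$. We also use the condition

* **(E)** $Qe_\xi=e_\xi$ holds for $\xi=0$ and for no other $\xi\in\mathbb R^d$.

Under (H1), let $V$ be the span of the degree-$s$ Taylor forms at $0$ of $1-\lambda\hat\varphi$ and of $\hat\varphi_l$, $l\neq0$.

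**Theorem 3.**

(a) *Let $\rho$ be positively homogeneous of degree $s>0$, and smooth and nonzero outside $0$. Then $\|f-Qf\|\asymp R_\rho(f)$ if and only if (D) holds for $\rho$ and*
$$|1-a(\xi)|\ge c\operatorname{dist}(\xi,\mathbb Z^d)^s\quad\text{for some }c>0\text{ and all }\xi.\tag{4}$$
*For $d=1$ and $\rho=\xi^s$, $s\in\mathbb N$, this characterizes $\|f-Qf\|\asymp\omega_s(f)$.*

(b) *If $d\ge2$, then $\|f-Qf\|\asymp\omega_s(f)$ fails for every $\varphi$, $\mu$ and $s\in\mathbb N$.*

(c) *Assume (H1) and either (H2) or (M$_s$), and let $t$ be generic. Then $\mathcal E_t\asymp\omega_s$ if and only if (E) holds and $V=\operatorname{span}\Pi_s$.*

(d) *Assume (H1) and (M$_{s+1}$), and suppose a basis $\mathcal P$ of $V$ is admissible. Then $\|f-Qf\|\lesssim R_{\mathcal P}(f)\lesssim\omega_s(f)$. The second inequality cannot be reversed unless $V=\operatorname{span}\Pi_s$. Under (E), (3) holds for generic $t$.*

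For exponentially decaying generators there is an exact formula that needs no homogeneity assumption.

**Theorem 4.** *Assume (E) and $|\varphi(x)|\lesssim e^{-\epsilon|x|}$ for some $\epsilon>0$. There is $L$ such that, for every generic $t$,*
$$\mathcal E_t(f)\asymp\|f-f*\mu*\varphi\|+\sum_{0<|l|\le L}\|f*\varphi_l\|.\tag{5}$$
*The error $\|f-Qf\|$ is itself equivalent to some translation-invariant functional if and only if $a\ne1$ outside $\mathbb Z^d$ and $\hat\varphi_l\in(1-a)$ for all $l\ne0$.*

**Theorem 5.** *Let $d\mu=\psi\,dy$ with $\sum_k|\psi(\cdot-k)|\in L_\infty$.*

(a) *Conditions (D), (N$_t$) and (L$_t$) imply (3) in $L_p$, $1\le p<\infty$.*

(b) *Let $1<p<\infty$, and let (D) hold for $\Pi_s$. In every dimension, $\|f-Qf\|_p\asymp\omega_s(f)_p$ if and only if (4) holds.*

To my knowledge, these criteria, the impossibility result 3(b) and the two-grid estimates for general generators are new.

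Several ingredients are classical. Comparing operators by division in $W$ goes back to Shapiro [Sh] and Trigub [TB], and Lemma 2 uses the duality argument of de Leeuw and Mirkil [dLM]. Applying an operator to its own error is a standard device [DI, K2]. The spectrum of the collocation matrix, here described by $a$, was used for Schoenberg operators in [NCF]. Errors averaged over all grid shifts were computed in $L_2$ by Blu and Unser [BU].

## 3. Lemmas

We use Wiener's lemma freely: if $h\in W_{\rm loc}$ has no zero on the support of $\chi\in C_c^\infty$, then $\chi/h\in W$.

The function $Z_x(\xi)$ is jointly continuous and periodic in $x$, and $\sup_x\|Z_x\|_W<\infty$. Its $l$-th Fourier coefficient in $x$ is $\hat\varphi_l(\xi)$. For band-limited $T$, the definitions give
$$\sum_kT(k)\varphi(x-k)=(Z_x(D)T)(x),\qquad (T-QT)(x)=(m_x(D)T)(x).\tag{6}$$
In the measure case they also give $ASc=\mathbf a*c$ and
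$$a(\xi)-\lambda(\xi)\hat\varphi(\xi)=\int e^{-2\pi iy\cdot\xi}\big(Z_{-y}(\xi)-\hat\varphi(\xi)\big)\,d\mu(y).\tag{7}$$

**Lemma 1.** *Let $\mathcal P$ be admissible, and let $T$ range over bounded functions with spectrum in a fixed compact set $K$.*

(a) *Suppose $(g_x)$ lies boundedly in $(\mathcal P)$ and $\sup_x\|\chi g_x\|_W<\infty$ for each $\chi\in C_c^\infty$. Then $\sup_x\|g_x(D)T\|\lesssim[T]$.*

(b) *If $\chi\in C_c^\infty$ equals $1$ near $0$, then*
$$R_{\mathcal P}(f)\asymp\|f-\chi(D)f\|+[\chi(D)f]\lesssim\|f-T\|+[T].$$

*Proof.* (a) Choose a cutoff $\chi_0$ equal to $1$ near $0$ and supported where $g_x=\sum h_{x,i}\rho_i$. Choose a cutoff $\chi_1$ equal to $1$ near $K\cup\{0\}$. Then
$$\chi_1g_x=\sum_i\Big(\chi_0h_{x,i}+g_x\frac{(\chi_1-\chi_0)\bar\rho_i}{\sum_j|\rho_j|^2}\Big)\rho_i,$$
and the coefficients are bounded in $W$.

(b) Denote the middle expression by $\Phi_\chi(f)$. Part (a) with $g=1-\chi$ gives
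$$\Phi_\chi(f)\le\Phi_\chi(f-T)+\Phi_\chi(T)\lesssim\|f-T\|+[T].$$
Hence $\Phi_\chi\lesssim R_{\mathcal P}$. Taking $T=\chi'(D)f$ for another such cutoff $\chi'$ shows that all the $\Phi_\chi$ are equivalent. Finally, $R_{\mathcal P}\le\Phi_\chi$ when $\chi$ is supported in $[-\frac12,\frac12]^d$. ∎

**Lemma 2.** *Let $U$ be an open ball, $g$ a continuous function, and $g_1,\dots,g_n\in W_{\rm loc}$. Suppose*
$$\Big|\int g\hat T\Big|\le B\sum_i\|g_i(D)T\|\quad\text{whenever }\hat T\in C_c^\infty(U).$$
*Then $g=\sum h_ig_i$ on $U$, with $\|h_i\|_W\le B$.*

*Proof.* The functional $(g_i(D)T)_i\mapsto\int g\hat T$ is well defined and bounded on a subspace of $C_0(\mathbb R^d)^n$. The Hahn–Banach and Riesz theorems give measures with $\|\nu_i\|\le B$ such that
$$\int g\hat T=\sum_i\int (g_i(D)T)(-y)\,d\nu_i(y)=\int\sum_i\hat\nu_ig_i\hat T.$$
Take $h_i=\hat\nu_i$. ∎

This gives an **averaging principle**. Let $g_x(\xi)$ be jointly continuous, and let $(g_x)$ lie boundedly in $(\mathcal G)$ for a finite family $\mathcal G$. For a finite measure $\nu$, put $g(\xi)=\int e^{-2\pi iy\cdot\xi}g_x(\xi)\,d\nu(x,y)$. Then $g\in(\mathcal G)$, because $|\int g\hat T|\le\|\nu\|\sup_x\|g_x(D)T\|$.

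**Lemma 3.** *In the measure case, (D) implies that $\lambda(0)\hat\varphi(0)=1$ and that $(Z_x-\hat\varphi)$ lies boundedly in $(\mathcal P)$. Moreover, $1-a$ and $\hat\varphi_l$ ($l\ne0$) belong to $(\mathcal P)$.*

*Proof.* Averaging $m_x$ over $x$ gives $1-\lambda\hat\varphi\in(\mathcal P)$, so this function vanishes at $0$. Near $0$ we can therefore divide the identity
$$\lambda(Z_x-\hat\varphi)=(1-\lambda\hat\varphi)-m_x\tag{8}$$
by $\lambda$. The last assertion follows by taking Fourier coefficients in $x$ and by (7), using the averaging principle. ∎

**Lemma 4.** *Under (H1) and either (H2) or (M$_s$), both $(Z_x-\hat\varphi)$ and $(m_x)$ lie continuously in $(\Pi_s)$. The first assertion uses only the hypotheses on $\varphi$.*

*Proof.* If the derivatives of $g$ of order $<s$ vanish at $0$, then
$$g(\xi)=\sum_{|\beta|=s}\frac{\xi^\beta}{\beta!}\,s\int_0^1(1-r)^{s-1}(\partial^\beta g)(r\xi)\,dr.\tag{9}$$
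The map $w\mapsto s\int_0^1(1-r)^{s-1}w(r\,\cdot)\,dr$ is a contraction of $W$. Hence $1-\lambda\hat\varphi\in(\Pi_s)$, and by (8) it remains to treat $Z_x-\hat\varphi$.

Under (H2), formula (9) gives $\hat\varphi_l=\sum_\beta\xi^\beta w_{l,\beta}$ on a fixed ball, with $\sum_{l\neq0}\|w_{l,\beta}\|_W<\infty$. On that ball the Fourier series of $Z_x$ converges absolutely, so
$$Z_x-\hat\varphi=\sum_\beta\xi^\beta\sum_{l\ne0}e_l(x)w_{l,\beta}.$$

Under (M$_s$), termwise differentiation shows that $x\mapsto\eta\,\partial^\beta Z_x\in W$ is continuous for $|\beta|\le s$. For $|\beta|<s$, all Fourier coefficients of $x\mapsto\partial^\beta(Z_x-\hat\varphi)(0)$ vanish. So (9) applies to $Z_x-\hat\varphi$. ∎

**Lemma 5.** *In the measure case, let $Q1=1$ and let $t$ be generic. Then (N$_t$) is equivalent to (E).*

*Proof.* By (6), $Qe_\xi=e_\xi$ means
$$\lambda(\xi)\hat\varphi(\xi)=1,\qquad\hat\varphi_l(\xi)=0\quad(l\ne0).\tag{10}$$
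By (7), the first equation in (10) may be replaced by $a(\xi)=1$.

Condition (N$_t$) fails at $\xi\notin\mathbb Z^d$ exactly when $a(\xi)=1$ and at most one $\hat\varphi_l(\xi)$ is nonzero. This says that (10) holds at some point of $\xi+\mathbb Z^d$. Finally, (10) cannot hold at a nonzero lattice point, since $\hat\varphi(0)\ne0$. ∎

**Lemma 6.** *In some linear coordinates let $\delta_r=\operatorname{diag}(r^{b_1},\dots,r^{b_d})$, with all $b_j>0$. If $g$ is smooth outside $0$ and $g\circ\delta_r=r^\gamma g$ for all $r>0$, where $\gamma>0$, then $g\in W_{\rm loc}$.*

*Proof.* Let $\chi\in C_c^\infty$ equal $1$ near $0$, and put $g_0=(\chi-\chi\circ\delta_2)g\in C_c^\infty$. Then $\chi g=\sum_{j\ge0}2^{-j\gamma}g_0\circ\delta_{2^j}$. Invertible linear substitutions preserve the norm of $W$, so the series converges in $W$. ∎

## 4. Proof of Theorem 1

Assume (D) and put $T=\eta(D)f$. Then
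$$f-Qf=(f-T)-SA(f-T)+(T-QT).$$
By (6) and Lemma 1(a), $\|T-QT\|\lesssim[T]$. Lemma 1(b) now gives (2). In the measure case, $\tau(f)\le\|\mu\|\|f-T\|\lesssim R_{\mathcal P}(f)$.

Conversely, assume (2), or assume (1) with $\mathcal P=\Pi_s$. If $U$ is a small ball about $0$ and $\hat T\in C_c^\infty(U)$, then $\tau(T)$ and the series in (1) vanish. So $\|T-QT\|\lesssim[T]$. Apply this to $T(\cdot-x)$ and evaluate at $x$. By (6) we get $|\int m_x\hat T|\lesssim[T]$, uniformly in $x$. Lemma 2 gives (D).

To compare $\tau$ with the series, we use the bound
$$\|Ag\|_{\ell_\infty}\lesssim\|g\|+\sum_{\nu\ge1}\alpha(M^\nu)E_{M^\nu}(g),$$
which follows from [KS, Lemma 6]. For $g=f-\eta(D)f$ we have $E_{M^\nu}(g)\le\|g\|\lesssim E_I(f)$ for all $\nu$. Also $E_{M^\nu}(g)=E_{M^\nu}(f)$ for all $\nu$ beyond a fixed index. This proves the comparison.

By Lemma 4, (H1)–(H2) imply (D) for $\Pi_s$. To see that the converse fails, let $d=1$ and take compactly supported $\varphi,\mu$ satisfying (H1). Replace $\varphi$ by $\varphi+\Delta_1^s\psi$, where
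$$\psi=\sum_{r\ge1}2^{-r}(1-|\cdot-4^r|)_+.$$
This adds to $Z_x$ the factor $(e^{2\pi i\xi}-1)^s$ times a bounded family in $W$, so (D) persists. But $\hat\psi$ is $(\sin\pi\xi/\pi\xi)^2$ times a nowhere differentiable Weierstrass function. So the new $\hat\varphi$ is not $C^1$ on any interval. ∎

## 5. Proof of Theorem 2

### Sufficiency

Theorem 1 and translation invariance give $\mathcal E_t\lesssim R_{\mathcal P}$. For the lower bound put
$$\varepsilon=\mathcal E_t(f),\qquad c=Af,\qquad u=Sc=Qf,\qquad v=Q^tf.$$

**Step 1: quantities controlled by the error.** Since $c-\mathbf a*c=A(f-Qf)$,
$$\|c-\mathbf a*c\|_{\ell_\infty}\le\|\mu\|\varepsilon.\tag{11}$$
For every $y\in\mathbb R^d$,
$$\varphi*\big(e_{-l}\,\varphi(\cdot-y)\big)=e^{-2\pi il\cdot y}\,\varphi_l*\varphi(\cdot-y).$$
Put $\zeta=e^{-2\pi il\cdot t}$. Summing with bounded coefficients over $y\in\mathbb Z^d$, and over $y\in t+\mathbb Z^d$, gives
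$$\varphi*(e_{-l}u)=\varphi_l*u,\qquad \varphi*(e_{-l}v)=\zeta\,\varphi_l*v.$$
Therefore
$$(1-\zeta)\,\varphi_l*u=\varphi*\big(e_{-l}(u-v)\big)-\zeta\,\varphi_l*(u-v).$$
Since $\|u-v\|\le\varepsilon$, we obtain
$$\|\varphi_l*u\|\le \frac{2\|\varphi\|_1}{|1-\zeta|}\,\varepsilon\qquad\text{if }l\cdot t\notin\mathbb Z.\tag{12}$$

**Step 2: a band-limited interpolant of the coefficients.** Choose $\theta\in C_c^\infty((-1,1)^d)$ with $\sum_l\theta(\cdot+l)=1$. Its inverse Fourier transform satisfies $\check\theta(k)=\delta_{k0}$ on $\mathbb Z^d$. Put
$$F=\sum_kc_k\check\theta(\cdot-k).$$
Then $F$ is bounded and $F(k)=c_k$. Its spectrum lies in $K=\operatorname{supp}\theta$, and $K\cap\mathbb Z^d=\{0\}$.

Let $J$ be the set of $g\in W_{\rm loc}$ such that $\|g(D)F\|\le C_g\mathcal E_t(f)$ for all $f$. It is an ideal of $W_{\rm loc}$, and it contains every element that vanishes near $K$. We have
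$$(1-a)(D)F=\sum_k(c-\mathbf a*c)_k\check\theta(\cdot-k),$$
$$(\hat\varphi_l\hat\varphi_{l'})(D)F=\check\theta*\big(e_{-l'}\cdot(\varphi_{l-l'}*u)\big).$$
The second identity follows from $\varphi_l*\varphi_{l'}=e_{-l'}\cdot(\varphi_{l-l'}*\varphi)$ and the periodicity of $e_{-l'}$. By (11) and (12), all the functions listed in (N$_t$) belong to $J$.

In particular, $\hat\varphi_l\hat\varphi\in J$ when $l\cdot t\notin\mathbb Z$. By Lemma 3, $\hat\varphi(0)\ne0$. So (L$_t$) gives a cutoff $\chi$, equal to $1$ near $0$, such that $\chi\rho_i\in J$ for all $i$.

The compact set $K'=K\cap\operatorname{supp}(1-\chi)$ misses $\mathbb Z^d$. By (N$_t$), there are finitely many $g_j\in J$ with $G=\sum|g_j|^2>0$ on $K'$. Choose $\chi'\in C_c^\infty(\{G>0\})$ equal to $1$ near $K'$. Then
$$1-\chi=G\cdot\frac{\chi'(1-\chi)}G+(1-\chi)(1-\chi')\in J,$$
because $G\in J$ and the last term vanishes near $K$. Hence every $\rho_i$ belongs to $J$, that is,
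$$[F]\lesssim\varepsilon.$$

**Step 3: return to $f$.** By (6), $u(x)=(Z_x(D)F)(x)$. Lemmas 3 and 1(a) give $\|u-\varphi*F\|\lesssim[F]$. By Lemma 1(b),
$$R_{\mathcal P}(f)\lesssim\|f-u\|+\|u-\varphi*F\|+[\varphi*F]\lesssim\varepsilon.$$

### Necessity

Assume (3). Condition (D) follows from Theorem 1.

**Condition (N$_t$).** Suppose it fails at $\xi\notin\mathbb Z^d$. Put $c=e_\xi|_{\mathbb Z^d}$ and $u=Sc$, so that $u(x)=e_\xi(x)Z_x(\xi)$. Since $Au=a(\xi)c=c$, we have $u\ne0$ and $Qu=u$.

The number $e^{-2\pi il\cdot t}$ is the same for all $l$ with $\hat\varphi_l(\xi)\ne0$. Comparing Fourier coefficients shows that $u(\cdot-t)$ is a nonzero multiple of $u$. Since $Q^t$ fixes $u(\cdot-t)$, it fixes $u$. Thus $R_{\mathcal P}(u)=0$.

By Lemma 1(b), $u=\chi(D)u$ for every cutoff $\chi$ equal to $1$ near $0$. So $u$ is constant. This contradicts $u(\cdot+k)=e_\xi(k)u$ for $k\in\mathbb Z^d$.

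**Condition (L$_t$).** Let $U$ be a small ball about $0$, with $\lambda\hat\varphi\neq0$ on $\overline U$. For $\hat T\in C_c^\infty(U)$ put
$$f=\sum_kT(k)\varphi(\cdot-k),\qquad f'=\sum_kT(k+t)\varphi(\cdot-k-t).$$
Let $\chi\in C_c^\infty((-\frac12,\frac12)^d)$ equal $1$ on $U$. Poisson summation gives $\chi(D)f=\varphi*T$. By Wiener's lemma, Lemma 1(b) and (3),
$$[T]\lesssim[\varphi*T]\lesssim R_{\mathcal P}(f)\lesssim\mathcal E_t(f).$$

From $ASc=\mathbf a*c$ we get
$$\|f-Qf\|+\|f'-Q^tf'\|\lesssim\|(1-a)(D)T\|.$$
Also $(f-f')(x)=(Y_x(D)T)(x)$, where $Y_x=Z_x-Z_{x-t}$. Since $Q^t$ is bounded,
$$[T]\lesssim\|(1-a)(D)T\|+\sup_x\|Y_x(D)T\|.\tag{13}$$
If $t=0$, then $Y_x=0$, and Lemma 2 gives (L$_0$).

Now suppose $(m_x)$ lies continuously in $(\mathcal P)$. Then so does $Y_x=(m_{x-t}-m_x)/\lambda$, and we may take $U$ inside the corresponding neighbourhood. Let $Y_x^{(N)}$ be the Fejér means of $Y_x$ in the variable $x$. Fejér's theorem for continuous $W$-valued functions gives
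$$\sup_x\|(Y_x-Y_x^{(N)})(D)T\|\le\epsilon_N[T],\qquad\epsilon_N\to0.$$
For a large fixed $N$, this term can be absorbed into the left side of (13).

The Fourier coefficients of $Y_x$ are $(1-e^{-2\pi il\cdot t})\hat\varphi_l$. So $[T]$ is bounded by a multiple of $\|(1-a)(D)T\|$ plus finitely many terms $\|\hat\varphi_l(D)T\|$ with $l\cdot t\notin\mathbb Z$. Lemma 2 gives (L$_t$). ∎

**Remark.** In the general case, apply Theorem 2 to $Q\eta(D)$, whose symbol $\eta\lambda$ lies in $W$. If the pair $(\varphi,\eta\lambda)$ satisfies (D), (N$_0$) and (L$_0$), this gives $\|f-Qf\|+\tau(f)\asymp R_{\mathcal P}(f)+\tau(f)$.

## 6. Proof of Theorem 3

Let $\mathcal P$ consist of $n$ linearly independent functions that are homogeneous of degree $s$ and smooth outside $0$. They lie in $W_{\rm loc}$ by Lemma 6. Every $g=\sum h_i\rho_i\in(\mathcal P)$ has a *leading form*
$$g^\circ(\xi)=\lim_{r\downarrow0}r^{-s}g(r\xi)=\sum_i h_i(0)\rho_i(\xi).$$
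For $\mathcal G\subset(\mathcal P)$ we claim that
$$\mathcal P\subset(\mathcal G)\iff\operatorname{span}\{g^\circ:g\in\mathcal G\}=\operatorname{span}\mathcal P.\tag{14}$$
For the forward implication, take leading forms. For the reverse one, choose $g_1,\dots,g_n\in\mathcal G$ with independent leading forms, and write $g_j=\sum_iH_{ji}\rho_i$. The matrix $H(0)$ is invertible. By Cramer's rule and Wiener's lemma, the entries of $H^{-1}$ agree near $0$ with elements of $W$. This proves (14).

Under (D), Lemma 3 allows us to apply (14) to condition (L$_t$).

(a) Under (D), we have $1-a=h\rho$ near $0$. By (14), condition (L$_0$) means $h(0)\ne0$. Together with (N$_0$), this is exactly (4).

(b) By Theorem 2 and (14), the single form $(1-a)^\circ$ would span all homogeneous polynomials of degree $s$. This is impossible for $d\ge2$.

(c) By Lemma 4, the map $x\mapsto(Z_x-\hat\varphi)^\circ$ is continuous. Its mean is zero and its other Fourier coefficients are the forms $\hat\varphi_l^\circ$. So its values lie in $V'=\operatorname{span}\{\hat\varphi_l^\circ:l\ne0\}$. By (7) and dominated convergence, $(a-\lambda\hat\varphi)^\circ\in V'$. Hence
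$$V=V'+\mathbb C(1-a)^\circ,\qquad m_x^\circ\in V.\tag{15}$$
The assertion now follows from Theorem 2, Lemmas 4 and 5, and (14).

(d) Apply (9), with $s+1$ in place of $s$, to $m_x-m_x^\circ$. It shows that this family lies boundedly in $(\Pi_{s+1})$. For $|\beta|=s+1$,
$$\xi^\beta=\sum_i\frac{\xi^\beta\bar\rho_i}{\sum_j|\rho_j|^2}\,\rho_i,$$
and the coefficients lie in $W_{\rm loc}$ by Lemma 6. Since $(m_x^\circ)$ is a bounded family in $V$, condition (D) holds for $\mathcal P$. Theorem 1 gives the upper bound. Under (E), equivalence (3) follows from (14), (15), Lemma 5 and Theorem 2.

Clearly $R_{\mathcal P}\lesssim R_{\Pi_s}\asymp\omega_s$. If the reverse inequality holds, Lemmas 1(b) and 2 give $\Pi_s\subset(\mathcal P)$. Taking leading forms gives $\Pi_s\subset V$. ∎

## 7. Proof of Theorem 4

The functions $Z_x$ extend holomorphically to a fixed complex ball about $0$, continuously in $x$. Let $\mathcal O$ be the ring of holomorphic germs at $0$, and let $\mathfrak m$ be its maximal ideal. Let $\mathfrak I\subset\mathcal O$ be the ideal generated by all $\hat\varphi_l$, $l\ne0$. Since $\mathcal O$ is Noetherian, $\mathfrak I$ is generated by $\mathcal G=\{\hat\varphi_l:0<|l|\le L\}$ for some $L$.

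**Claim.** *The family $(Z_x-\hat\varphi)$ lies boundedly in $(\mathcal G)$.*

The image of $Z_x-\hat\varphi$ in the finite-dimensional space $\mathcal O/(\mathfrak I+\mathfrak m^r)$ is a continuous periodic function of $x$. All its Fourier coefficients vanish, so it is zero. By Krull's intersection theorem, for each finite measure $\nu$ on $[0,1]^d$,
$$Y_\nu:=\int(Z_x-\hat\varphi)\,d\nu(x)\in\bigcap_r(\mathfrak I+\mathfrak m^r)=\mathfrak I.$$

For large integers $r$, let $X_r$ be the set of $\nu$ such that $Y_\nu=\sum_{0<|l|\le L}h_l\hat\varphi_l$ on the complex ball of radius $1/r$, with holomorphic $h_l$ bounded by $r$. These sets are convex and symmetric, and they are closed by Montel's theorem. They cover the Banach space of measures. By Baire's theorem, one of them contains a ball about $0$.

Applying this to Dirac measures gives coefficients $h_{x,l}$ that are uniformly bounded on a fixed complex ball. By Cauchy's estimates, after multiplication by a fixed cutoff they are bounded in $W$. This proves the claim.

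Put $\mathcal P=\{1-\lambda\hat\varphi\}\cup\mathcal G$. The claim and (8) give (D). The claim, (7) and the averaging principle give
$$a-\lambda\hat\varphi\in(\mathcal G).\tag{16}$$
So (L$_t$) holds for generic $t$, and Lemma 5 gives (N$_t$). These conclusions persist if $L$ is increased.

Next we make $\mathcal P$ admissible. All its members vanish at $0$, by (10). By (D) and (E), they have no other common zero near $0$. They have none near infinity, since $\lambda\hat\varphi\to0$. On the remaining compact set, (10) and (E) show that increasing $L$ removes all common zeros. Theorem 2 now gives $\mathcal E_t\asymp R_{\mathcal P}$.

Since $\mathcal P\subset W$, the right side of (5) is $\lesssim R_{\mathcal P}(f)$. For the reverse inequality, note that $w=\lambda\hat\varphi$ is the transform of an integrable function. Choose a cutoff $\chi_1$ with $\|(1-\chi_1)w\|_W<1$, and a cutoff $\chi$ equal to $1$ near $\{0\}\cup\operatorname{supp}\chi_1$. Then
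$$1-\chi=(1-\chi)\big(1-(1-\chi_1)w\big)^{-1}(1-w).$$
Hence $\|f-\chi(D)f\|\lesssim\|f-w(D)f\|$, and Lemma 1(b) completes the proof of (5).

Finally, $\|f-Qf\|$ is equivalent to a translation-invariant functional if and only if it is equivalent to $\mathcal E_t\asymp R_{\mathcal P}$. By Theorem 2 with $t=0$, Lemma 3 and (16), this is the stated condition. ∎

## 8. Proof of Theorem 5

(a) By Schur's test, $S:\ell_p\to L_p$ and $A:L_p\to\ell_p$ are bounded. Elements of $W$ are $L_p$ multipliers, so Lemma 1 holds in $L_p$.

Let $g_x$ be $m_x$ or $Z_x-\hat\varphi$, and let $T\in L_p$ have spectrum in a fixed compact set. Periodicity and the Plancherel–Pólya inequality give
$$\int_{\mathbb R^d}|(g_x(D)T)(x)|^pdx=\int_{[0,1]^d}\sum_k|(g_x(D)T)(x+k)|^pdx\lesssim\sup_x\|g_x(D)T\|_p^p.$$
This replaces the pointwise use of (6) in the proof of (2) and in Step 3. All other estimates in the sufficiency proofs use only convolution, modulation and the boundedness of $S$, $A$ and $c\mapsto F$. They therefore hold in $L_p$.

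(b) Assume (4). Then (N$_0$) holds. Condition (L$_0$) was used only to obtain $\chi\rho_i\in J$ in Step 2, so it suffices to prove this inclusion directly.

By Lemma 3, near $0$ we have
$$1-a=P+\sum_{|\beta|=s}\xi^\beta\hat\nu_\beta,\qquad\hat\nu_\beta(0)=0,$$
where $P$ is a homogeneous polynomial. By (4), $|P(\xi)|\ge c|\xi|^s$. If $T$ has spectrum in the ball of radius $\epsilon$, Bernstein's inequality gives
$$\|T*\nu_\beta\|_p\le\|T\|_p\int\min(2,C\epsilon|y|)\,d|\nu_\beta|(y)=o(1)\|T\|_p\qquad(\epsilon\to0).$$
By Mikhlin's theorem, applied to $\xi^\beta/P$,
$$[T]_p\lesssim\|P(D)T\|_p\le\|(1-a)(D)T\|_p+o(1)[T]_p.$$
Fix a small $\epsilon$ and absorb the last term. Taking $T=\chi(D)F$, with $\chi$ supported in that ball, gives $\chi\xi^\beta\in J$.

Conversely, assume the equivalence. Let $f=Sc$, and let $\Delta_j$ be the unit difference in the $j$-th coordinate. Then
$$\|\Delta_j^s(\mathbf a*c)\|_{\ell_p}=\|A\Delta_j^sf\|_{\ell_p}\lesssim\omega_s(f)_p\lesssim\|f-Qf\|_p\lesssim\|c-\mathbf a*c\|_{\ell_p}.$$
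Take $c=e_\xi\mathbf 1_{[-N,N]^d}$, divide by $\|c\|_{\ell_p}$, and let $N\to\infty$. This gives
$$|1-e^{2\pi i\xi_j}|^s|a(\xi)|\lesssim|1-a(\xi)|\quad\text{for each }j.$$
So (4) holds where $|a|\ge\frac12$. Where $|a|<\frac12$ it is trivial. ∎

## 9. Examples

Let $B_n$ be the centred B-spline, with $\hat B_n=\operatorname{sinc}^n$ and $\operatorname{sinc}\xi=\sin(\pi\xi)/(\pi\xi)$.

**1. Sampling series.** Take $d=1$, $\mu=\delta_0$ and $\varphi=B_n$ with $n\ge3$. Then (H1) and (M$_2$) hold with $s=2$, and $1-a(\xi)\ge4B_n(1)\sin^2\pi\xi$. Theorem 3(a) gives the one-term equivalence
$$\Big\|f-\sum_kf(k/w)B_n(w\cdot-k)\Big\|\asymp\omega_2(f,1/w),\qquad w>0.$$

Smoothness and moment conditions alone cannot give such a result. With $\theta$ as in Step 2, take $\hat\varphi=\theta(\xi)\cos4\pi\xi$. Then $\varphi$ is a Schwartz function and $Z_x=\cos4\pi\xi$ near $0$, so all its discrete moments are constant and the second is nonzero. But $a(\frac12)=1$, so the one-term converse fails.

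**2. The multivariate Kantorovich operator.** Let $\varphi(x)=\prod_jB_n(x_j)$ with $n\ge3$, and put
$$K_wf=\sum_k\Big(w^d\int_{(k+[0,1]^d)/w}f\Big)\varphi(w\cdot-k).$$
Its exact order is governed by a parabolic operator:
$$\|f-K_wf\|\asymp\inf_{\operatorname{supp}\hat T\subset[-w/2,w/2]^d}\Big\{\|f-T\|+\Big\|\frac1{2w}\sum_j\partial_jT+\frac{n+1}{24w^2}\Delta T\Big\|\Big\}.$$

To prove this, put $\sigma=\sum\xi_j$, $b=(n+1)\pi^2/6$ and $\rho=-\pi i\sigma+b|\xi|^2$. The right side at $w=1$ is $R_\rho(f)$. Since $\lambda\hat\varphi=e^{\pi i\sigma}\prod\operatorname{sinc}^{n+1}\xi_j$, we have
$$1-\lambda\hat\varphi-\rho-\tfrac12\pi^2\sigma^2\in(\Pi_3).$$
By Lemma 4, $(Z_x-\hat\varphi)$ lies boundedly in $(\Pi_3)$. By (7), $a-\lambda\hat\varphi\in(\Pi_3)$.

Let $\xi'$ be the orthogonal projection of $\xi$ onto $\{\sigma=0\}$, and put $\rho_0=-\pi i\sigma+b|\xi'|^2$. Give $\sigma$ weight $2$ and $\xi'$ weight $1$. By Lemma 6, $\sigma^2$ and every cubic form equal $\rho_0$ times an element of $W_{\rm loc}$ vanishing at $0$. Hence $\rho$, $1-\lambda\hat\varphi$ and $1-a$ each generate $(\rho_0)$. This gives (D) and (L$_0$).

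Finally, the numbers $a_k=\prod_jB_{n+1}(k_j+\frac12)$ are nonnegative, sum to $1$, and are positive at the negatives of the unit vectors. This gives (N$_0$), and Theorem 2 applies.

**3. Interpolation in the plane.** For piecewise linear interpolation on the three-direction mesh, $\mu=\delta_0$ and
$$\hat\varphi=\operatorname{sinc}\xi_1\,\operatorname{sinc}\xi_2\,\operatorname{sinc}(\xi_1+\xi_2).$$
Condition (E) is clear. The space $V$ contains $\xi_1\xi_2$, $\xi_1(\xi_1+\xi_2)$ and $\xi_2(\xi_1+\xi_2)$. By Theorem 3(c), $\mathcal E_t\asymp\omega_2$ for generic $t$.

For bilinear interpolation, $V=\operatorname{span}\{\xi_1^2,\xi_2^2\}$. By Theorem 3(d), the bound $\omega_2$ is not optimal, and the optimal bound is $R_{\{\xi_1^2,\xi_2^2\}}$.

**4. Wavelet projections.** Let $\varphi$ be the Daubechies scaling function of order $s\ge2$, and let $Q$ be the associated orthogonal projection. Conditions (H1) and (M$_s$) hold. Since $a\equiv1$, one grid gives no converse inequality. However, $\hat\varphi$ vanishes only at the nonzero integers, and its zero at $1$ has order exactly $s$. So (N$_t$) and (L$_t$) hold for every $t\notin\mathbb Z$, and
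$$\|f-Qf\|_p+\|f-Q^tf\|_p\asymp\omega_s(f)_p$$
in $L_p$ for $1\le p<\infty$, and likewise in $C$.
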